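\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\nAff}{\mathsf{nAff}}
\newcommand{\nAmp}{\mathsf{nAmp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
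\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Existence of Highly Versal Torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group over an infinite field. U.~First
constructed, for every $d\geq 1$, a $G$-torsor over a smooth
quasi-projective scheme that is strongly $d$-versal for all quasi-projective
schemes. He also gave two constructions over an arbitrary base, which apply
to affine schemes. We derive all three theorems, with the same torsors, from
one elementary induction that uses no transversality theorem and no general
position argument. The proof does not need an infinite field: the first
construction works over any base, for all noetherian schemes with an ample
line bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

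Let $G$ be a linear algebraic group over an infinite field $k$. It is
classical that a single $G$-torsor can have all $G$-torsors over extension
fields of $k$ among its pullbacks; see \cite{DR} for such \emph{versal}
torsors and their history. First, Reichstein and Williams \cite{FRW} showed
that fields can be replaced here by affine $k$-schemes of finite type and
bounded dimension.

First \cite{Fi} then introduced \emph{strongly $d$-versal} torsors for a
class of schemes $\catC$. Roughly, $E\to X$ is such a torsor if every
$G$-torsor over a member of $\catC$ is a pullback of $E$ outside a closed
subset of codimension $>d$, and the classifying map moves in a dominant
family parametrized by an affine space (Definition~\ref{DF:versal}). Let $S$
be a scheme, let $G$ be a subgroup of $\GL_n$ that is flat and locally of
finite presentation over $S$, and let $d\geq1$. The main result of
\cite{Fi}, stated there as Theorems~8.1, 8.2 and~8.4, provides explicit
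$G$-torsors with smooth base that are, respectively:
\begin{enumerate}[label=(\roman*)]
\item strongly versal for affine schemes whose maximal spectrum is
noetherian of dimension $\leq d$;
\item strongly $d$-versal for noetherian affine schemes;
\item strongly $d$-versal for quasi-projective $k$-schemes, provided that
$S=\Spec k$ for an infinite field $k$.
\end{enumerate}
The purpose of this note is to give a short proof of these theorems in their
entirety (Theorem~\ref{TH:main}). It yields (iii) over every $S$ and for all
noetherian schemes with an ample line bundle. For $G$ as above, this settles
the noetherian case of \cite[Question~8.5]{Fi}. We do not discuss the results
of \cite{Fi} on symbol length or on unipotent groups; for the latter see also
\cite{FFR}.

\medskip

The substance of (i)--(iii) is a bound on the number of generators of a
vector bundle, and \cite{Fi} proves a separate bound for each. Two of them
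(Theorems~7.2 and~7.3 there) refine the theorem of Forster \cite{Fo} and Swan
\cite{Sw}, following \cite{FR}. The third (Theorem~7.7) comes from Kleiman's
transversality theorem, extended to arbitrary fields and nonreduced schemes,
and from the dimension of a determinantal locus in a Grassmannian. It is
applied twice, to a twisted vector bundle and to the twisting line bundle.
The third bound is also regarded as folklore \cite[Proposition~3.2]{FLMS} and
can be obtained by taking general sections, but that argument needs an
infinite field and so does not give the other two.

We use a single bound (Theorem~\ref{TH:generators}). Given a vector bundle
$V$ and an ample line bundle $L$, we choose sections $w_j$ of
$V\otimes L^{a_j}$ one at a time, exactly as one would on an affine scheme.
The difficulty is that the degrees $a_j$ differ and a vector cannot be raised
to a power. To overcome it, we choose along with $w_j$ a section $s_j$ of
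$L^{a_j}$, and run the induction with $s_jw_j$. At every point, this product
has the same span as $s_j^ew_j$ for all $e\geq1$, so the degrees can be made
equal at the end. By the pigeonhole principle, powers of the same $s_j$
generate the twisting line bundle. The affine cases are obtained by taking
$L=\calO$.

This use of the $s_j$ is the new point of the proof. The induction itself and
the avoidance argument behind it are those of Forster and Swan; see \cite{Zh}
for a graded version of the related theory of basic elements. The three
torsors are First's, the one in (i) being built on Raynaud's universal module
\cite{Ra}. We write them in matrix coordinates, so that generators give
equivariant maps directly, as in \cite[Proposition~4.1]{FRW}. The idea of
getting strong versality by translating one classifying map by products of
elementary matrices is also First's \cite[\S\S4--5]{Fi}. We reprove this
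step, replacing his bounded factorization of matrices by quasi-compactness.
No result of \cite{Fi} is used, and neither is the Forster--Swan theorem.

\medskip

Section~\ref{sec:torsors} recalls standard facts about torsors and quotients.
Section~\ref{sec:definition} defines the versality properties and reduces
them to the weakest one. The torsors are written down in
Section~\ref{sec:frames}, and the bound on generators is proved in
Section~\ref{sec:generators}. Section~\ref{sec:existence} deduces the theorem.

\subsection*{Notation}

We fix a scheme $S$ and integers $n\geq1$, $d\geq0$, and put $m=n+d$. Unless
stated otherwise, products, morphisms and the schemes $\GL_n$, $\SL_n$,
$\PP^d$ are taken over $S$, and $\A^{m\times n}$ is the $S$-scheme of
$m\times n$ matrices. Schemes and algebraic spaces are viewed as fppf sheaves
over $S$. Quotients and epimorphisms are meant in this sense. An action is
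\emph{transitive} if any two sections are fppf-locally translates of each
other. The fiber of a vector bundle $V$ at a point $y$ is denoted $V(y)$.

For an irreducible closed subset $C$ of a space $T$, we write $\codim(C,T)$
for the supremum of the lengths of chains of irreducible closed subsets
ascending from $C$. An open subset $U$ of a scheme $Y$ is called
\emph{$d$-large} if, for every irreducible component $Y'$ of $Y$, it meets
every irreducible closed $C\subseteq Y'$ with $\codim(C,Y')\leq d$. This is
the condition written $\codim(Y-U,Y)>d$ in \cite{Fi}. The subspace of closed
points of $Y$ is $Y_{\cl}$.

\section{Preliminaries on Torsors}\label{sec:torsors}

From now on, $G$ is a flat $S$-group scheme, locally of finite presentation,
with a given monomorphism $G\to\GL_n$. Torsors are right fppf sheaf torsors.
If $P\to Y$ and $E\to X$ are $G$-torsors, then a $G$-equivariant morphism
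$P\to E$ amounts to a morphism $f:Y\to X$ together with an isomorphism
$P\cong f^*E$ over $Y$.

Given a $G$-torsor $P$ over a scheme $Y$, let $V_P$ be the sheaf on $Y$ of
morphisms $v:P\to\A^{1\times n}$ satisfying $v(pg)=v(p)g$. Evaluation at a
local section $p$ of $P$ identifies $V_P$ with the sheaf $\calO^{1\times n}$
of row vectors. By descent, $V_P$ is a vector bundle of rank $n$.

The following standard results serve only to describe the bases of our
torsors.

\begin{thm}\label{TH:quotients}
\begin{enumerate}[label=(\roman*)]
\item If $G$ acts freely on a smooth $S$-scheme $E$, then $E/G$ is a smooth
$S$-algebraic space and $E\to E/G$ is a $G$-torsor.
\item Over a field, the quotient of an affine algebraic group by a subgroup
of finite type is a quasi-projective scheme.
\item Suppose that $S$ is locally noetherian and that $G$ has a reductive
normal subgroup $G'$ with $G/G'$ finite locally free. Then $\GL_n/G$ is affine
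and of finite type over $S$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Tags 06PH, 0AHE]{St} for (i) and \cite[Theorem~5.28, \S7e]{Mi} for
(ii). In (iii), $G'$ is closed in $\GL_n$ \cite[XVI, 1.5]{SGA} and $\GL_n/G'$
is affine over $S$ \cite[Theorem~9.4.1, Corollary~9.7.7]{Al}. Hence so is its
quotient by the free action of $G/G'$ \cite[Tag 03BM]{St}. This quotient is
smooth by (i), and thus of finite type.
\end{proof}

\section{$d$-Versal Torsors: Definition and a Criterion}\label{sec:definition}

A morphism of algebraic spaces $f:Z'\to Z$ is \emph{schematically dominant}
if $\calO_Z\to f_*\calO_{Z'}$ is injective on the small \'etale site of $Z$.
An epimorphism has this property, since functions are morphisms to $\A^1$.
It keeps it after every base change, since it remains an epimorphism.

Let $E\to X$ be a $G$-torsor over an $S$-algebraic space. Consider three
conditions on a $G$-torsor $P$ over an $S$-scheme $U$:
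\begin{enumerate}[label=(\alph*)]
\item There is $f:U\to X$ with $f^*E\cong P$.
\item There are morphisms $f_\alpha$ as in (a) such that
$(f_\alpha,\id)_\alpha:\bigsqcup_\alpha U\to X\times U$ is schematically
dominant after every base change $U'\to U$.
\item There are $N\geq1$ and $F:\A^N\times U\to X$ with
$F^*E\cong\A^N\times P$ such that $(F,p_2):\A^N\times U\to X\times U$ is
schematically dominant after every base change $Z\to X\times U$.
\end{enumerate}
Here $p_2$ is the second projection, and $U'$ and $Z$ are algebraic spaces.

\begin{dfn}[{\cite[Definition~5.1]{Fi}}]\label{DF:versal}
The torsor $E\to X$ is \emph{weakly $d$-versal} (resp.\ \emph{$d$-versal},
\emph{strongly $d$-versal}) for a class of $S$-schemes $\catC$ if every
$G$-torsor over a scheme $Y\in\catC$ satisfies (a) (resp.\ (b), (c)) after
restriction to some $d$-large open $U\subseteq Y$. The prefix ``$d$-'' is
dropped if $U=Y$ is always possible.
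\end{dfn}

\begin{lem}\label{LM:SL}
For every $r\geq2$, there is an epimorphism $\A^N\to\SL_r$ for some $N$.
\end{lem}

\begin{proof}
We may take $S=\Spec\Z$. Over a local ring, Gaussian elimination with unit
pivots writes any matrix of determinant $1$ as a product of elementary
matrices $e_{ij}(t)$, $i\neq j$. Thus the quasi-compact scheme $\SL_r$ is
covered by finitely many open sets on each of which the universal matrix is
such a product. Concatenate the index sequences of these products into one
sequence $(i_1,j_1),\dots,(i_N,j_N)$. The morphism
$(t_1,\dots,t_N)\mapsto e_{i_1j_1}(t_1)\cdots e_{i_Nj_N}(t_N)$ has a section
over each of the open sets: use the given factorization in the corresponding
block of variables, and $0$ in the other blocks.
\end{proof}

\begin{prp}\label{PR:translate}
Let $H$ be an $S$-group acting transitively on $E$ from the left, the action
commuting with that of $G$.
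\begin{enumerate}[label=(\roman*)]
\item If $H=\SL_r\times\SL_{r'}$ with $r,r'\geq2$, then (a) implies (c).
\item If $H=\GL_n$ and $S$ is a scheme over an infinite field $k$, then (a)
implies (b).
\end{enumerate}
\end{prp}

\begin{proof}
Let $f$ be as in (a) and let $\hat f:P\to E$ be an equivariant morphism over
it. The equivariant morphism $(h,p)\mapsto h\hat f(p)$ lies over
\[
\varphi:H\times U\to X,\qquad \varphi(h,u)=hf(u),
\]
so $\varphi^*E\cong H\times P$. Since $H$ is transitive on $X=E/G$, the map
$(\varphi,p_2):H\times U\to X\times U$ is an epimorphism.

For (i), compose $\varphi$ with an epimorphism $\A^N\times U\to H\times U$
supplied by Lemma~\ref{LM:SL}. For (ii), compose it with the sections
$U\to H\times U$ given by the elements of $\mathrm{GL}_n(k)$. The $k$-points
are dense in the reduced scheme $\GL_{n,k}$, and a schematically dominant
family over a field remains so after any base change
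\cite[11.10.5, 11.10.6]{EGA}.
\end{proof}

\section{Three Frame Bundles}\label{sec:frames}

Let $x$ and $x'$ stand for matrices of sizes $m\times n$ and $n\times m$, and
let $z$ stand for a column of length $d+1$. We define three $S$-schemes with a
right $\GL_n$-action:
\begin{align*}
E_1&=\{(x,x')\in\A^{m\times n}\times\A^{n\times m}: x'x=1_n\},
 & (x,x')\cdot g&=(xg,g^{-1}x'),\\
E_2&=\{x\in\A^{m\times n}:\rank x=n\},
 & x\cdot g&=xg,\\
E_3&=\{[x:z]\in\PP^{mn+d}:\rank x=n,\ z\neq0\},
 & [x:z]\cdot g&=[xg:z].
\end{align*}
The last two are open subschemes of the ambient spaces, and $E_1$ is an affine
space bundle over $E_2$, so all three are smooth. The actions are free. By
Theorem~\ref{TH:quotients}(i), we obtain $G$-torsors
\[
E_i\to X_i:=E_i/G\qquad(i=1,2,3).
\]

If $d>0$, let $H=\SL_m\times\SL_{d+1}$, and let $(h,h')\in H$ send the points
above to $(hx,x'h^{-1})$, $hx$ and $[hx:h'z]$, respectively. If $d=0$, then
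each $E_i$ is $\GL_n$, and we let $H=\GL_n$ act by left multiplication. These
actions commute with the right action of $\GL_n$.

\begin{lem}\label{LM:transitive}
The group $H$ acts transitively on each $E_i$.
\end{lem}

\begin{proof}
We may assume $d>0$. Put
$x_0=[\begin{smallmatrix}1_n\\0\end{smallmatrix}]$. Zariski-locally, a section
$x$ of $E_2$ has a left inverse $x'$; in the case of $E_1$, take the given
one. Locally, $\ker x'$ is free of rank $d$. Appending a basis of it to the
columns of $x$ gives an invertible matrix $h$ with $hx_0=x$ and
$x_0^{\tr}h^{-1}=x'$. Rescaling one of the new columns makes $\det h=1$. For
$E_3$, apply the same argument to $z$ as well.
\end{proof}

Let $B_1$ be the scheme of idempotent $m\times m$ matrices of rank $n$, which
is affine over $S$. Let $B_2=\Gr(n,m)$, with tautological subbundle $\calT$,
and let $B_3=\Gr(n,m)\times\PP^d$. The maps
\[
(x,x')\mapsto xx',\qquad x\mapsto\im x,\qquad [x:z]\mapsto(\im x,[z])
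\]
make $E_i\to B_i$ the frame bundle of a vector bundle, namely the image of
the universal idempotent, $\calT$, and $\calT\boxtimes\calO(1)$,
respectively. In the first two cases the frame consists of the columns of
$x$. In the third it consists of the maps $\calO(-1)\to\calT$ taking $z$ to
these columns.

\begin{prp}\label{PR:base}
The algebraic spaces $X_i$ are smooth over $S$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\GL_n/G$ is an $S$-scheme (resp.\ one locally of finite type, one of
finite type), then so is $X_i$.
\item Under the hypotheses of Theorem~\ref{TH:quotients}(iii), each $X_i$ is
an $S$-scheme of finite type, and $X_1$ is affine over $S$.
\item If $S=\Spec k$ for a field $k$ and $G$ is of finite type, then $X_i$ is
a quasi-projective $k$-scheme.
\end{enumerate}
\end{prp}

\begin{proof}
Smoothness follows from Theorem~\ref{TH:quotients}(i). Each $B_i$ is of finite
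type over $S$, and Zariski-locally on $B_i$ we have
$X_i\cong B_i\times(\GL_n/G)$. This gives (i) and (ii). In (iii), $X_i$ is a
scheme by (i) and Theorem~\ref{TH:quotients}(ii), and it has a $k$-point. By
Lemma~\ref{LM:transitive}, it is the quotient of $H$ by the stabilizer of that
point, so Theorem~\ref{TH:quotients}(ii) applies again.
\end{proof}

\begin{remark}\label{RM:same}
These are the torsors of \cite{Fi}. Indeed, $\GL_m$ acts transitively on $E_1$
and $E_2$, and the stabilizers of $(x_0,x_0^{\tr})$ and $x_0$ are
\[
\begin{bmatrix}1_n&0\\0&\GL_d\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}1_n&\A^{n\times d}\\0&\GL_d\end{bmatrix}.
\]
On the two coset spaces, $g\in G$ acts as right multiplication by
$[\begin{smallmatrix}g&0\\0&1_d\end{smallmatrix}]$. This is the description in
\cite[Theorems~8.1, 8.2]{Fi}. Theorem~8.4 there uses the frame bundle of
$\calT^\vee\boxtimes\calO(-1)$. Taking dual frames identifies it with $E_3$,
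with $G$ embedded in $\GL_n$ by $g\mapsto(g^{\tr})^{-1}$. As our embedding is
arbitrary, that torsor is covered too.\footnote{Theorems~8.1 and~8.2 of
\cite{Fi} also allow $n=0$, in which case $E=X=S$ and there is nothing to
prove. Theorem~8.4 does not repeat the assumption that $G$ is locally of
finite presentation. Its proof uses it, and it is forced by the conclusion,
since $G$ is a fiber of $E\to E/G$.}
\end{remark}

\section{The Number of Generators of a Twisted Vector Bundle}
\label{sec:generators}

In this section, $Y$ is a scheme with an ample line bundle $L$, and $V$ is a
vector bundle of rank $n$ on $Y$. For instance, $Y$ may be any affine scheme,
with $L=\calO_Y$. We use two properties of ampleness \cite[Tag 01Q3]{St}: the
nonvanishing loci of sections of positive powers of $L$ form a basis for the
topology, and $V\otimes L^a$ is globally generated for all large $a$.

For $w\in\Gamma(Y,V\otimes L^a)$ and $y\in Y$, let $\spn{w}_y\subseteq V(y)$
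be the span of $w(y)$, computed using any basis of $L(y)$.

\begin{lem}\label{LM:avoid}
Let $y_1,\dots,y_q\in Y$ be distinct points and let $W_i\subsetneq V(y_i)$ be
subspaces. For every sufficiently large $a$, there is
$w\in\Gamma(Y,V\otimes L^a)$ such that $\spn{w}_{y_i}\not\subseteq W_i$ for
all $i$.
\end{lem}

\begin{proof}
Number the points so that $y_i$ is not in the closure of
$\{y_1,\dots,y_{i-1}\}$. Choose $t_i\in\Gamma(Y,L^{b_i})$ vanishing at
$y_1,\dots,y_{i-1}$ but not at $y_i$. For large $a$, global generation gives
$u_i\in\Gamma(Y,V\otimes L^{a-b_i})$ with $\spn{u_i}_{y_i}\not\subseteq W_i$.
Start with $w=0$, and for $i=1,\dots,q$ in turn, add $t_iu_i$ to $w$ if
$\spn{w}_{y_i}\subseteq W_i$. This secures the condition at $y_i$ and leaves
the values at the earlier points unchanged.
\end{proof}

\begin{thm}\label{TH:generators}
Let $\tau:T\to Y$ be a continuous map from a noetherian topological space.
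There are an integer $\ell\geq1$ and an open $U\subseteq Y$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\tau^{-1}(U)$ meets every irreducible closed $C\subseteq T$ with
$\codim(C,T)\leq d$;
\item some $n+d$ global sections generate $V\otimes L^\ell$ over $U$, and some
$d+1$ global sections generate $L^\ell$ over $U$.
\end{enumerate}
\end{thm}

\begin{proof}
Below, $C$ and $C'$ range over the irreducible closed subsets of $T$ of
codimension $\leq d$.

\Step{1} We choose, for $j=1,\dots,m$, an integer $a_j\geq1$ and sections
\[
w_j\in\Gamma(Y,V\otimes L^{a_j}),\qquad s_j\in\Gamma(Y,L^{a_j}).
\]
Write $W_j(y)=\spn{s_1w_1}_y+\dots+\spn{s_jw_j}_y$, and let $r_j(C)$ be the
maximum of $\dim W_j(\tau(t))$ over $t\in C$. The choice is to satisfy
\begin{equation}\label{EQ:rank}
r_j(C)\geq\min\{n,\ j-\codim(C,T)\}\qquad\text{for all }C.
\end{equation}
This holds for $j=0$. Assume it for some $j$, and call $C$ \emph{critical} if
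\[
r_j(C)=j-\codim(C,T)<n.
\]
If $C$ is not critical, then it satisfies \eqref{EQ:rank} for $j+1$ whatever
we choose next.

There are only finitely many critical sets. Indeed, let $C$ be critical and
put $r=r_j(C)$. Any $C'\supsetneq C$ has smaller codimension, so $r_j(C')>r$
by \eqref{EQ:rank}. Hence $C$ is an irreducible component of
$\{t\in T:\dim W_j(\tau(t))\leq r\}$, a closed set defined locally by the
vanishing of minors. Since $T$ is noetherian and $0\leq r<n$, finiteness
follows.

On each critical $C$, pick a point where the maximum $r_j(C)$ is attained, and
let $\Sigma\subseteq Y$ be the set of images of these points. Apply
Lemma~\ref{LM:avoid} to $V$ and to $\calO_Y$, with the same large
$a=a_{j+1}$. We get $w_{j+1}$ and $s_{j+1}$ with
$\spn{w_{j+1}}_y\not\subseteq W_j(y)$ and $s_{j+1}(y)\neq0$ for all
$y\in\Sigma$. Then $r_{j+1}(C)>r_j(C)$ for every critical $C$, which gives
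\eqref{EQ:rank} for $j+1$.

\Step{2} Let $U$ be the open set where $W_m(y)=V(y)$. Since $m=n+d$,
\eqref{EQ:rank} implies (1). Put $\ell=2a_1\cdots a_m$ and
\[
v_j=s_j^{\ell/a_j-1}w_j\in\Gamma(Y,V\otimes L^\ell),\qquad
z_j=s_j^{\ell/a_j}\in\Gamma(Y,L^\ell).
\]
As $\ell/a_j\geq2$, we have $\spn{v_j}_y=\spn{s_jw_j}_y$ for all $y$. By
Nakayama's lemma, $v_1,\dots,v_m$ generate $V\otimes L^\ell$ over $U$.
Finally, at a point of $U$, at least $n$ of $s_1,\dots,s_{n+d}$ are nonzero,
so at most $d$ of them vanish. Thus $z_1,\dots,z_{d+1}$ generate $L^\ell$ over
$U$.
\end{proof}

\section{$d$-Versal Torsors: Existence}\label{sec:existence}

We consider three classes of $S$-schemes $Y$. In each, the condition is on the
scheme $Y$ itself, and the morphism $Y\to S$ is arbitrary.
\begin{itemize}
\item $\catC_d/S$: affine schemes with $Y_{\cl}$ noetherian of dimension
$\leq d$.
\item $\nAff/S$: noetherian affine schemes.
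\item $\nAmp/S$: noetherian schemes admitting an ample line bundle.
\end{itemize}
If $S=\Spec k$ for a field $k$, the last class contains all quasi-projective
$k$-schemes. In view of Remark~\ref{RM:same}, the next theorem therefore
contains \cite[Theorems~8.1, 8.2, 8.4]{Fi}.

\begin{thm}\label{TH:main}
Let $S$ be a scheme, and let $G\to\GL_n$ be a monomorphism of $S$-groups with
$G$ flat and locally of finite presentation. If $d>0$, then:
\begin{enumerate}[label=(\roman*)]
\item $E_1\to X_1$ is strongly versal for $\catC_d/S$.
\item $E_2\to X_2$ is strongly $d$-versal for $\nAff/S$ and strongly versal
for $\catC_d/S$.
\item $E_3\to X_3$ is strongly $d$-versal for $\nAmp/S$.
\end{enumerate}
If $d=0$ and $S$ is a scheme over an infinite field, the same holds without
the word ``strongly''. For every $d$, the bases $X_i$ are smooth and have the
properties listed in Proposition~\ref{PR:base}.
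\end{thm}

\begin{proof}
Let $P\to Y$ be a $G$-torsor with $Y$ in the relevant class. By
Lemma~\ref{LM:transitive} and Proposition~\ref{PR:translate}, it suffices to
find one $G$-equivariant morphism $P|_U\to E_i$, where $U$ is $d$-large, and
$U=Y$ in the case of $\catC_d/S$.

Apply Theorem~\ref{TH:generators} to $V=V_P$ and an ample line bundle $L$,
taking $L=\calO_Y$ in (i) and (ii). For $\nAff/S$ and $\nAmp/S$, let $T$ be
the disjoint union of the irreducible components of $Y$; then $U$ is
$d$-large. For $\catC_d/S$, let $T=Y_{\cl}$; then $U$ contains every closed
point of the affine scheme $Y$, so $U=Y$. Let $v_1,\dots,v_m$ and
$z_1,\dots,z_{d+1}$ be the resulting generators.

Over an open subset of $U$ on which $L^\ell$ is trivialized, the $v_j$ are
sections of $V_P$ and the $z_j$ are functions. For a section $p$ of $P$ lying
over this subset, let $x(p)$ be the matrix with rows $v_1(p),\dots,v_m(p)$,
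and let $z(p)$ be the column of values of the $z_j$ at the image of $p$. Then
$x(p)$ has rank $n$ everywhere, $z(p)$ vanishes nowhere, and
\[
x(pg)=x(p)g,\qquad z(pg)=z(p).
\]
A change of trivialization multiplies $x$ and $z$ by the same unit. Hence the
maps $[x:z]$ glue to an equivariant morphism $P|_U\to E_3$, proving (iii).
When $L=\calO_Y$, the map $x$ itself is an equivariant morphism $P|_U\to E_2$,
proving (ii).

In (i), $U=Y$ is affine, so the surjection $\calO_Y^{1\times m}\to V_P$ defined
by the $v_j$ has a splitting. In the trivialization of $V_P$ given by $p$, the
surjection is right multiplication by $x(p)$, and the splitting is right
multiplication by an $n\times m$ matrix $x'(p)$. We have $x'(p)x(p)=1_n$ and
$x'(pg)=g^{-1}x'(p)$, so $(x,x')$ is an equivariant morphism $P\to E_1$.
\end{proof}

\begin{remark}
Step~1 in the proof of Theorem~\ref{TH:generators}, run with $L=\calO_Y$ and
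$s_j=1$, also gives two further results of \cite{Fi}.

(i) Let $V$ be a globally generated vector bundle of rank $n$ on a noetherian
scheme $Y$ over an infinite field. The conclusion of Lemma~\ref{LM:avoid}
holds even if $\calO_Y$ is not ample, because the vector space $\Gamma(Y,V)$
is not a finite union of proper subspaces. So $n+d$ sections generate $V$ over
a $d$-large open set. This contains \cite[Theorem~7.7]{Fi}.

(ii) Let $P$ be a $G$-torsor over $Y\in\catC_d/S$, and let $Z\subseteq Y$ be a
closed subscheme. An equivariant morphism $P|_Z\to E_2$ is a list of $m$
generators of $V_P|_Z$. Take $T=Y_{\cl}-Z$. When constructing $w_j$ by
Lemma~\ref{LM:avoid}, start from a lift of the $j$-th generator instead of
$0$, and choose the $t_i$ in the ideal of $Z$, which is possible since
$y_i\notin Z$. The sections $w_1,\dots,w_m$ extend the given ones and generate
$V_P$ at all closed points. Thus the morphism extends to $P\to E_2$. This is
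the extension property \cite[Theorem~8.3]{Fi}.
\end{remark}

The noetherian hypothesis in Theorem~\ref{TH:main}(iii) serves only to make
the number of critical sets finite. We do not know whether it is necessary.

\begin{que}
For $d>0$, is $E_3\to X_3$ strongly $d$-versal for all $S$-schemes with an
ample line bundle?
\end{que}

\end{document}
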